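# The Anisotropy Needed to Stabilize Rolls in Rotating Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much anisotropy is needed to stabilize rolls in the Küppers–Lortz regime of a Swift–Hohenberg model of rotating convection. Near onset we prove an explicit stability criterion that includes all side-band perturbations, and we show that rolls satisfying it are nonlinearly stable in the infinite plane. The threshold anisotropy is an algebraic function of the rotation rate, and its expansion at onset holds uniformly in that rate. The threshold saturates, so a single weak anisotropy stabilizes rolls at every rotation rate. For fast rotation the saturation persists at a finite distance from onset. In a local approximation, the results give closed formulas for the spirals seen under modulated rotation.

## I. Introduction

Above a critical rotation rate, convection rolls lose stability to rolls of another orientation. This instability was found by Küppers and Lortz (KL) [1]. In an isotropic layer the new rolls are unstable in turn, which leads to cyclic switching [2] and to domain chaos [3]. Thompson, Bajaj and Ahlers [4] observed that modulating the rotation rate replaces the chaos by targets and spirals. Rubio, Lopez and Marques [5] later reproduced the targets in Navier–Stokes simulations.

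Roxin and Riecke [6] attributed the stabilization to anisotropy. From two formal amplitude equations for a Swift–Hohenberg (SH) model, they found numerically a band of orientations in which rolls of critical wavenumber resist spatially uniform perturbing rolls. Their analysis left open the side-band instabilities, the role of the wavenumber, nonlinear stability, and the limit of fast rotation.

Rigorous results are available for related problems. Mielke [7] determined the spectral stability of rolls in the isotropic, non-rotating SH equation. Schneider [8] and Uecker [9] proved nonlinear stability in one and two dimensions; see also [10]. Yang, Rademacher and Siero [11] treated stripes in reaction–diffusion systems with weak advective anisotropy. The competition between rotation and an imposed shear has been studied by Cox [12]. To our knowledge, the questions left open in [6] have not been settled.

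We answer them here for the model of [6], using the Bloch-wave approach of [7] and the mode splitting of [8,9]. The main new ingredient is an energy estimate whose constants do not depend on the rotation rate. It shows that, for suitably oblique rolls, the anisotropy cancels the mean chiral coupling and controls what remains.

## II. The stability of rolls at arbitrary rotation rate

### A. Model and results

We consider on the plane the model of [6],

$$\partial_t\psi=\mu\psi+\alpha^2(\hat n\cdot\nabla)^2\psi-(\nabla^2+1)^2\psi-\psi^3+\gamma\,\hat e_z\cdot\nabla\times(|\nabla\psi|^2\nabla\psi).\tag{1}$$

Here $\alpha$ measures the anisotropy and $\gamma\ge0$ the rotation rate. We put $g=2\gamma/3$, so that the isotropic KL threshold is $g=1$.

Take $x$ along the wavevector of the rolls, with $\hat n=(\sin\theta,\cos\theta)$. A steady solution $U(x)$ satisfies

$$(\partial_x^2+\kappa^2)^2U-mU+U^3=0,\qquad \kappa^2=1-\tfrac12\alpha^2\sin^2\theta,\qquad m=\mu-1+\kappa^4.\tag{2}$$

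Let $1/2\le\kappa\le1$ and let $m>0$ be small. The standard Lyapunov–Schmidt construction [7,13] gives, for each wavenumber $k$ with $R>0$, an even solution containing only odd harmonics:

$$U=2\sqrt{R/3}\,\cos kx+O(R^{3/2}),\qquad R=m-D^2,\qquad D=k^2-\kappa^2.\tag{3}$$

It depends continuously on the parameters, and the error bound is uniform and holds for every derivative. By *rolls* we mean these solutions.

We call a roll *unstable* if its linearization has spectrum in $\mathrm{Re}\,\lambda>0$. We call it *stable* if there is no such spectrum and every perturbation that is small in $W^{4,1}(\mathbb R^2)$ decays according to

$$\|\psi(t)-U\|_\infty\le \frac{\mathrm{const}}{1+t}\,\|\psi(0)-U\|_{W^{4,1}}.\tag{4}$$

**Result 1 (stability criterion).** Fix $\gamma,\theta,a,d$, and set $\alpha^2=a\mu$ and $D=d\sqrt\mu$. Suppose that $I=1-a\sin^2\theta-d^2>0$, and put $P=I-d^2$. For small $\mu$ the roll is stable if

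$$d>0,\qquad I>2d^2,\qquad P(P+a\cos2\theta)>\left(\tfrac a2\sin2\theta-gI\right)^2.\tag{5}$$

It is unstable if any of these inequalities is strictly reversed. Both statements are locally uniform in the parameters.

These are the zigzag, Eckhaus and KL conditions. At $d=0$ the third gives in closed form the boundary computed numerically in [6].

To state the threshold, put $a_c=0$ for $g\le1$. Otherwise let $j=1$ for $g\le2$ and $j=2$ for $g>2$, and let $\omega$ be the unique real root of

$$2\omega^3-3g\omega^2+2(1+jg^2)\omega-(4j-1)g=0.\tag{6}$$

Define $\Phi>0$, $\theta_c$ and $a_c$ by

$$\Phi e^{2i\theta_c}=\omega^2-1+2i(jg-\omega),\qquad a_c=\frac{2\Phi}{\Phi+4j-1-\omega^2}.\tag{7}$$

The function $a_c(\gamma)$ is continuous and less than 2. It satisfies $a_c(3)=1$ and $a_c=2-21/(4\gamma)+O(\gamma^{-2})$.

**Result 2 (sharp threshold).** For every $\eta>0$ there is $\mu_\eta>0$ such that the following holds for $0<\mu\le\mu_\eta$ and all $\gamma\ge0$. A stable roll exists if $\alpha^2\ge(a_c+\eta)\mu$, and every roll is unstable if $\alpha^2\le(a_c-\eta)\mu$.

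**Result 3 (saturation).** There is an absolute constant $\mu_0>0$ such that, for $0<\mu\le\mu_0$ and $\alpha^2\ge2\mu+\mu^2$, a stable roll exists for every $\gamma$. Moreover, for any $0<\mu<8/9$, a stable roll exists for all sufficiently large $\gamma$ if

$$\alpha^2>2\sigma_0+\frac{\sigma_0^2}{4-3\sigma_0},\qquad \sigma_0=2\left(1-\sqrt{1-\mu}\right).\tag{8}$$

### B. An energy estimate

Put $w=U'^2$, denote its mean by $\bar w$, and define

$$G=\gamma\bar w=gk^2R\,(1+O(R)),\qquad b=\alpha^2\cos2\theta,\qquad h=\tfrac12\alpha^2\sin2\theta-G.$$

The linearization of (1) about the roll is

$$Lv=-(\nabla^2+\kappa^2)^2v+(m-3U^2)v+bv_{yy}+\alpha^2\sin2\theta\,v_{xy}+\gamma(w'v_y-2wv_{xy}).\tag{9}$$

Its coefficients have period $\pi/k$. It therefore decomposes over the Bloch fibers

$$v=e^{i(\xi x+ly)}\sum_{n\ \rm odd}v_ne^{inkx},\qquad |\xi|\le k,\quad l\in\mathbb R,\qquad \|v\|^2=\sum|v_n|^2 .$$

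The operator $E=-(\nabla^2+k^2)$ is diagonal, with entries $E_n=(\xi+nk)^2+l^2-k^2$. Subscripts $\pm$ will mean $n=\pm1$. In this subsection, $C$ and $c$ are positive constants independent of all parameters.

Let $W$ be the primitive of $w-\bar w$ with zero mean. By (3), $\gamma\|W\|_\infty=(G/2k)(1+O(R))$. Since $\partial_y=il$, the quantities $\langle w'v_y,v\rangle$, $\langle Wv_x,v_{xy}\rangle$ and $\langle Wv,v_y\rangle$ are imaginary. An integration by parts thus gives

$$\mathrm{Re}\langle W'v_x,v_y\rangle=-\mathrm{Re}\langle Wv_{xx},v_y\rangle=\mathrm{Re}\langle Wv_y,Ev\rangle .$$

With $H=E^2+2DE+3U^2-R$ and $Y=|l|\,\|v\|$, we obtain the exact identity

$$Q:=-\mathrm{Re}\langle Lv,v\rangle=\langle Hv,v\rangle+bY^2+2h\,\mathrm{Re}\langle v_x,v_y\rangle-2\gamma\,\mathrm{Re}\langle Wv_y,Ev\rangle.\tag{10}$$

We next separate the translation mode. Let $e$ be the coefficient sequence of $U'$, normalized by $e_\pm=\pm1$. It is odd in $n$, and its part $e^s$ with $|n|\ge3$ is $O(R)$ in every Sobolev norm. Let $f_\pm=1$, with all other entries of $f$ zero. Write

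$$v=\phi e+\rho f+z,\qquad z_\pm=0,\qquad v_\pm=\rho\pm\phi .$$

Let $v^\circ$ be the part of $v$ with $n=\pm1$, and define

$$\Lambda_0^2=\sum_\pm E_\pm^2|v_\pm|^2+4R|\rho|^2,\qquad \Lambda^2=\Lambda_0^2+\|Ez\|^2 .$$

For $|n|\ge3$ we have $E_n\ge c(n^2+l^2)$. Also $k|\xi|\le|E_\pm|+l^2$, and $E_\pm\ge3l^2/4$ when $|l|\ge2k$. Consequently

$$\begin{aligned}&(|\xi|+l^2)\|v^\circ\|\le C(\Lambda_0+|l|\,\|v^\circ\|),\\ &(|\xi|+l^2)\|v\|+Y\le C(\Lambda+|l|\,\|v^\circ\|)\le C(\Lambda+Y).\end{aligned}\tag{11}$$

In Sec. II F we show that a roll is stable whenever

$$Q\ge c_*(\Lambda^2+Y^2)\quad\text{in all fibers, for some }c_*>0.\tag{12}$$

We now estimate the terms of (10).

*The term containing $H$.* Let $H_0$ and $E^0$ denote $H$ and $E$ at $\xi=l=0$. Then $H_0e=0$, and $T=H-H_0$ is diagonal, with $T_n=(E_n-E_n^0)(E_n+E_n^0+2D)$. Hence

$$\begin{aligned}\langle Hv,v\rangle={}&\sum_\pm(E_\pm^2+2DE_\pm)|v_\pm|^2+|\rho|^2\langle H_0f,f\rangle+\langle Hz,z\rangle\\&+2\,\mathrm{Re}\langle\rho H_0f+\phi Te^s,z\rangle+|\phi|^2\langle Te^s,e^s\rangle .\end{aligned}$$

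Here $\langle H_0f,f\rangle=4R+O(R^2)$ and $\langle Hz,z\rangle=(1+O(\sqrt m))\|Ez\|^2$. The cross term is at most $CR\,(|\rho|+(|\xi|+l^2)|\phi|)\Lambda$. In the last term the part odd in $\xi$ cancels between $n$ and $-n$, leaving at most $CR^2(\xi^2+l^2+l^4)|\phi|^2$. By (11),

$$\langle Hv,v\rangle=\Lambda^2+2D\sum_\pm E_\pm|v_\pm|^2+O(\sqrt m\,\Lambda^2+m^{3/2}Y^2).$$

*The term containing $h$.* This equals $2hl\sum(\xi+nk)|v_n|^2$. Since $\sum ne_n^2=0$, the modes $|n|\ge3$ contribute at most $C|h|Y(\Lambda+R^2Y)$.

*The term containing $W$.* Split

$$Ev=E(v^\circ+z)+\phi(E-E^0)e^s+\phi E^0e^s .$$

The first piece contributes at most $2\gamma\|W\|_\infty\Lambda Y$, and the second at most $CGR\,Y(\Lambda+Y)$. For the third, note that $e$ and $E^0e^s$ both represent purely imaginary functions, so $\mathrm{Re}\langle iWe,E^0e^s\rangle=0$. Only the part $\rho f+z$ of $v$ remains, and it contributes at most $CG\sqrt R\,\Lambda Y$.

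Collecting these bounds gives, for every $\alpha$ and $\gamma$,

$$\begin{aligned}Q\ge{}&\Lambda^2+bY^2+\sum_\pm\big[2DE_\pm+2hl(\xi\pm k)\big]|v_\pm|^2-\frac Gk(1+C\sqrt m)\Lambda Y\\&-C\big[\sqrt m\,\Lambda^2+|h|\Lambda Y+m(\sqrt m+G+|h|)Y^2\big].\end{aligned}\tag{13}$$

### C. The criterion near onset

In the scaling of Result 1, $R=\mu(I+o(1))$ and $b,h,G=O(\mu)$. Constants may now depend on $\gamma,\theta,a,d$, locally uniformly. Estimate (13) becomes

$$Q\ge M+\|Ez\|^2-C\sqrt\mu\,(\Lambda^2+\mu Y^2),$$

where

$$M=M_0+\sum_\pm[bl^2+2hl(\xi\pm k)]|v_\pm|^2,\qquad M_0=\Lambda_0^2+2D\sum_\pm E_\pm|v_\pm|^2 .$$

Assume (5). By (11), stability will follow from

$$M\ge c(\Lambda_0^2+\mu l^2\|v^\circ\|^2).\tag{14}$$

Put $S=\xi^2+l^2$, $X=2k\xi$ and $B=S^2+2DS$. As a form in $v_\pm$, $M_0$ has diagonal entries $R+B+X^2\pm2(S+D)X$ and off-diagonal entry $R$. Therefore

$$\mathrm{tr}\,M_0=2(R+B+X^2),\qquad \det M_0=(B-X^2)^2+2RB+2(R-2D^2)X^2.\tag{15}$$

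The first two conditions in (5) show that its least eigenvalue is at least $\det/\mathrm{tr}\ge c\min(\mu,\sqrt\mu\,l^2)$. They remain true when $D$ is replaced by $D/\nu$ at fixed $R$, with $\nu<1$ close to 1. Splitting off $(1-\nu)\Lambda_0^2$ then gives

$$M_0\ge c\Lambda_0^2+c\min(\mu,\sqrt\mu\,l^2)\|v^\circ\|^2 .$$

Using $|v_+|^2-|v_-|^2=4\,\mathrm{Re}(\rho\bar\phi)$ and (11), we also have

$$|M-M_0|\le C\sqrt\mu\,|l|\Lambda_0\|v^\circ\|+C\mu l^2\|v^\circ\|^2\le\tfrac c2\Lambda_0^2+C_1\mu l^2\|v^\circ\|^2 .$$

This proves (14) for $|l|\le l_0=(c/2C_1)^{1/2}$ and small $\mu$.

For $|l|\ge l_0$, write either wavevector as $p=(\xi\pm k,l)=|p|(\cos\beta,\sin\beta)$. The corresponding diagonal entry of $M$ is

$$(|p|^2-\kappa^2)^2+R-D^2+|p|^2(b\sin^2\beta+h\sin2\beta).$$

It is at least $\frac12(|p|^2-\kappa^2)^2+\mu(F(\beta)-o(1))$, where

$$F(\beta)=P+a\cos2\theta\,\sin^2\beta+\left(\tfrac a2\sin2\theta-gI\right)\sin2\beta.\tag{16}$$

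Since $P>0$, the third condition in (5) says precisely that $F$ is a positive definite form in $(\cos\beta,\sin\beta)$. Each diagonal entry thus exceeds $c[E_\pm^2+\mu(1+l^2)]$. Because $E_++E_-\ge2l_0^2$, their product exceeds $c\mu l_0^4\gg R^2$. The off-diagonal entry is negligible, and (14) follows.

For instability we use perturbation theory about $-(\nabla^2+\kappa^2)^2$. Take $p=\kappa(\cos\beta,\sin\beta)$ with $\sin\beta\neq0$ fixed. In the fiber containing $p$, this operator has a simple zero eigenvalue with a uniform gap. Whenever $\alpha^2=O(\mu)$ and $\mu+G$ is small, $L$ therefore has the eigenvalue

$$\lambda=D^2-R-\kappa^2(b\sin^2\beta+h\sin2\beta)+O((\mu+G)^2).\tag{17}$$

In the present scaling $\lambda=-\mu F(\beta)+o(\mu)$. If the third condition in (5) is reversed, $F$ is negative on an interval and the roll is unstable.

For $\xi=O(\mu^{1/2})$ and $l=O(\mu^{1/4})$, the two modes $n=\pm1$ are separated from the rest by a uniform gap. The corresponding eigenvalues of $L$ are those of $-M_0$, up to $o(\mu)$.

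- If $d<0$, take $\xi=0$ and $l^2=|D|$. Then $M_0$ has the eigenvalue $-D^2$.
- If $I<2d^2$, take $l=0$ and $X^2=(2d^2-I)\mu$. Then (15) gives $\det M_0=-X^4+o(\mu^2)$.

In both cases the roll is unstable, which proves Result 1. These instability arguments also apply when $R/\mu\to0$.

### D. Cancellation of the chiral coupling

To prove Result 3 we choose $D=0$ and select the orientation so that $h=0$. Put $\sigma=\alpha^2\sin^2\theta$ with $0\le\theta\le\pi/2$. Then

$$R=m=\mu-\sigma+\sigma^2/4,\qquad h=\sqrt{\sigma(\alpha^2-\sigma)}-\gamma\bar w .$$

As $\sigma\uparrow\sigma_0$, the amplitude vanishes and $h$ becomes positive. For small $\mu$, rolls exist on all of $[0,\sigma_0)$ and $h\le0$ at $\sigma=0$. So $h$ has a zero for every $\gamma$. For fixed $\mu<8/9$, we have $\kappa^2>1/3$ near $\sigma_0$, and $h<0$ at any fixed $\sigma$ slightly below $\sigma_0$ once $\gamma$ is large. So there is a zero that tends to $\sigma_0$ as $\gamma\to\infty$.

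At such a zero, $b=\alpha^2-2\sigma$ and $G^2=\sigma(b+\sigma)$. The right side of (13) is now a quadratic form in $(\Lambda,Y)$. Using $2Gm\le G^2\sqrt m+m^{3/2}$, we find that it is positive definite if

$$b>(1+C\sqrt m)\,\frac{\sigma(b+\sigma)}{4-2\sigma}+Cm^{3/2},\tag{18}$$

with $C$ an absolute constant. The rotation rate no longer appears.

If $\mu$ is small and $\alpha^2\ge2\mu+\mu^2$, then $\sigma\le\mu+O(\mu^2)$ and $b\ge2m+\mu^2/2-O(\mu^3)$. The right side of (18) is at most $O(\mu)b+(\frac14+o(1))\mu^2+Cm^{3/2}$, so (18) holds.

For fixed $\mu<8/9$ and $\gamma\to\infty$, condition (18) tends to $b(4-3\sigma_0)>\sigma_0^2$, which is (8). This proves Result 3.

### E. The threshold

We first minimize $a$ subject to (5). Introduce $\zeta=\zeta_1+i\zeta_2=ae^{2i\theta}/2I$ and $s=P/I$. Taking $d>0$, the conditions become

$$\tfrac12<s<1,\qquad|\zeta-ig|<s+\zeta_1,\tag{19}$$

and the parameters are recovered from

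$$1/I=|\zeta|+2-s-\zeta_1,\qquad a=2I|\zeta|.$$

The set (19) is convex, and $a$ is continuous and unbounded on it. Hence $a$ takes every value above its infimum. For $g\le1$ the infimum is zero.

Let $g>1$ and pass to the closure of (19). The infimum is below 2, as the point $\zeta=i(g-1)$, $s=1$ shows. For $a<2$, put $\chi=a/(2-a)$. The sublevel sets of $a$ are then the convex sets

$$|\zeta|\le\chi\,(2-s-\zeta_1).\tag{20}$$

Suppose a point satisfies (20) and the closed conditions (19).

- If $g\le2$, the point $(\zeta,s)=(0,g)$ also satisfies (20) and $|\zeta-ig|\le s+\zeta_1$. The segment joining the two points crosses $s=1$.
- If $g>2$, then $g-|\zeta-ig|\le|\zeta|\le\chi(2-|\zeta-ig|)$, which forces $\chi\ge g/2$. The point $(ig,0)$ then satisfies both conditions, and the segment crosses $s=1/2$.

The minimum is thus attained at $s=1/j$. Shrinking $\zeta$ lowers $\chi$, and $\zeta=0$ is not admissible. So the minimizer lies on the parabola $|\zeta-ig|=s+\zeta_1$, along which

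$$\zeta=\frac{\omega^2-1+2i(jg-\omega)}{2j},\qquad \chi=\frac{2j|\zeta|}{4j-1-\omega^2}.$$

Here $\chi$ diverges as $\omega^2\uparrow4j-1$, and $d\chi/d\omega=0$ is equation (6). That cubic is strictly increasing, since its derivative has negative discriminant. The infimum is therefore (7).

Now suppose Result 2 fails along a sequence $\mu\to0$. Passing to a subsequence, we may assume that $\gamma$ has a finite or infinite limit.

*Existence.* Result 3 covers $a\ge2+\mu$. This includes the case $\gamma\to\infty$, since then $a_c\to2$. Otherwise $\gamma$ and $a$ have finite limits with $a>a_c$, and Result 1 supplies a stable roll.

*Instability for bounded $\gamma$.* Take rolls that are not unstable, with $(a,\theta,d)$ convergent. By Sec. II C the limit satisfies $I\ge2d^2$ and $F\ge0$. If $I=0$, then $d=P=0$, and $F\ge0$ forces $\sin\theta=0$. This contradicts $a\sin^2\theta=1$. Hence $I>0$, the limit lies in the closure of (19), and $a\ge a_c$, a contradiction.

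*Instability for $\gamma\to\infty$.* Here $\alpha^2\le(2-\eta)\mu$, and we may assume $G\to G_\infty\in[0,\infty]$. If $G_\infty=0$, use (17) with $\beta=\pm\pi/4$. Since $R=o(G)$, the larger eigenvalue is

$$\mu-\tfrac12\alpha^2+|h|+o(\mu+G).$$

It is positive because $|h|\ge\max(0,G-\mu)$.

If $G_\infty>0$, fix small $\xi,\tau$ and take $l=\tau/G$. Rescale $x$ by $k$ and use $w/\bar w\to1-\cos2x$. The fiber operator converges in norm, from $H^4$ to $L^2$, to the real tridiagonal operator

$$e^{ipx}\mapsto\left[-(p^2+l^2-1)^2+2\tau p+\tau(1-p)e^{2ix}-\tau(1+p)e^{-2ix}\right]e^{ipx},$$

where now $p=\xi+n$ and $l=\tau/G_\infty$. It suffices to find a positive eigenvalue of this operator.

For $\lambda\ge0$ the modes $|n|\ge3$ can be eliminated. This leaves a real $2\times2$ matrix $A(\lambda)$ whose off-diagonal entries have product $\tau^2(\xi^2-4)$. Its diagonal entries are

$$A_\pm=-E_\pm^2+2\tau(\xi\pm1)+\frac{\tau^2\xi(\xi\pm4)}{\Gamma_\pm},$$

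where $\Gamma_\pm$ are the Schur complements at the modes $n=\pm3$. At $\lambda=\xi=0$,

$$\Gamma_\pm=(8+l^2)^2\mp6\tau-\frac{\tau^2}{48}+O(\tau^3),\qquad \Gamma_-(\tau)=\Gamma_+(-\tau).$$

Expanding in $\xi$ gives

$$\begin{aligned}\det A(0)&=l^8+\Delta_1\xi+(3\tau^2+O(\tau^3))\xi^2+O(\xi^3),\\ \Delta_1&=16\tau l^2-4\tau l^4-\frac{\tau^3}{4}\left(1-\frac{l^2}{4}+\frac{7\tau^2}{768}\right)+O(\tau^7).\end{aligned}\tag{21}$$

If $G_\infty\ne8$, then $\Delta_1$ is exactly of order $\tau^3$, and one of the choices $\xi=\pm\tau^4$ makes the determinant negative. If $G_\infty=8$, then $\Delta_1=-\frac{224}{3}l^5+O(l^7)$, and $\xi=l^3/5$ gives

$$\det A(0)=\left(1-\tfrac{224}{15}+\tfrac{192}{25}\right)l^8+O(l^9)<0 .$$

Since $\det(\lambda-A(\lambda))$ is positive for large $\lambda$, it has a positive root. This proves Result 2.

The optimal rolls change character at $\gamma=3$. Below this value they have the critical wavenumber to leading order. Above it they lie on the Eckhaus boundary $I=2d^2$. Restricting to the critical wavenumber, as in [6], amounts to keeping $j=1$. That gives $2-9/(2\gamma)+O(\gamma^{-2})$ and overestimates the threshold.

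### F. Nonlinear decay

It remains to show that (12) implies stability. Constants may now depend on the roll. Put $q=(\xi,l)$.

By (11), $Q\ge c|q|^2\|v\|^2$. Thus $L$ has no unstable spectrum, and $\|e^{tL(q)}\|\le e^{-c|q|^2t}$. At $q=0$ the operator $L=-H_0$ is self-adjoint, and by (12) its kernel is spanned by $U'$. For $|q|\le q_0$ small there is therefore a simple eigenvalue with real part at most $-c|q|^2$, with a smooth spectral projection $\Pi(q)$. Set $\Pi=0$ for $|q|>q_0$.

By parabolic smoothing, $e^{tL}(1-\Pi)$ is bounded by $Ce^{-ct}$ on $H^2$, and by $Ct^{-1/2}e^{-ct}$ from $L^2$ to $H^2$. These bounds are uniform in $q$, with the fiber norm $H^2$ including the $y$ derivatives.

Let $V(q,t)$ be the Bloch transform of $\psi-U$, and put

$$J=\|V\|_{H^2},\qquad Z=|q|\,\|\Pi V\|+\|(1-\Pi)V\|_{H^2}.$$

The nonlinear terms $\mathcal N$ are quadratic and cubic, and each contains at most one second derivative of the perturbation. With $*$ denoting convolution in $q$, they obey

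$$\|\mathcal N\|\le C(J*J+J*J*J),\qquad\|\Pi\mathcal N\|\le C(Z*J+J*J*J).$$

The second bound uses a cancellation. For two critical modes at $q_1=q_2=0$, the chiral term vanishes because nothing depends on $y$. The remaining projected interaction is proportional to $\int UU'^3dx=0$. The coefficient for two critical modes is therefore $O(|q_1|+|q_2|)$.

Define

$$K=\sup_t\left[\|J\|_{L^\infty_q}+(1+t)\|J\|_{L^1_q}+(1+t)^{3/2}\|Z\|_{L^1_q}\right].$$

For $K\le1$, $\mathcal N$ is $O(K^2(1+t)^{-1})$ in $L^\infty_q$ and $O(K^2(1+t)^{-2})$ in $L^1_q$. Both bounds improve by $(1+t)^{-1/2}$ for $\Pi\mathcal N$. In particular, the $L^\infty_q$ norm of $\Pi\mathcal N$ is integrable in time.

Insert these bounds in Duhamel's formula. For the $L^1_q$ norms of $\Pi V$ and $|q|\Pi V$, use the $L^\infty_q$ bound before time $t/2$ and the $L^1_q$ bound afterwards, together with

$$\int_{|q|\le q_0}|q|^ne^{-c|q|^2t}dq\le C(1+t)^{-1-n/2},\qquad n=0,1 .$$

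Initially $J\le C(1+|l|)^{-3/2}\|\psi(0)-U\|_{W^{4,1}}$. We obtain

$$K\le C\left(\|\psi(0)-U\|_{W^{4,1}}+K^2\right).$$

The same estimates applied to differences make the Duhamel map a contraction for small data. Since $\|\psi-U\|_\infty\le C\|J\|_{L^1_q}$, this proves (4).

## III. Spirals and targets under modulated rotation

Roxin and Riecke model modulation by an azimuthal director with $\alpha^2=\delta^2r^2$. They treat a spiral locally as straight rolls, so that an $N$-armed spiral has $N=r\sin\theta$ to leading order. They select $N$ at the smallest radius where some roll is stable. We adopt this approximation, and the statements about spirals below are predictions within it rather than theorems about (1).

Equation (7) gives the selected core radius and number of arms:

$$r_*=\frac{\sqrt{a_c\mu}}{\delta},\qquad N_*=\frac{\sqrt\mu}{\delta}\left(\frac{\Phi+1-\omega^2}{\Phi+4j-1-\omega^2}\right)^{1/2}.\tag{22}$$

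For $\gamma=2$ we have $\omega\approx1.1165$, $a_c\approx0.443$ and $\theta_c\approx30^\circ$. With $\mu=0.2$ and $\delta^2=10^{-4}$ this gives $N_*\approx14.97$, whose integer part is the value 14 predicted in [6].

The criterion can also be followed outward along a spiral. The quantity $n^2=a\sin^2\theta=\delta^2N^2/\mu$ is independent of $r$. With $u=\sqrt{a-n^2}$ and $d\to0^+$, we have $I=1-n^2$, and the KL condition reads

$$(1-2n^2)u^2+2gInu+I(1-2n^2)-g^2I^2>0.\tag{23}$$

For $n^2<1/2$ this holds beyond a single radius. For $n^2>1/2$ it fails at large $u$, and detuning the wavenumber only lowers the leading coefficient. As long as $\alpha^2$ remains of order $\mu$, a spiral that stays locally stable far from its core therefore has at most $\sqrt{\mu/2}/\delta$ arms.

The cubic (6) takes the value $2(jg-1)(g-2)$ at $\omega=1$, so $\theta_c$ passes through $45^\circ$ at $\gamma=3$. By Sec. II E, $a_c$ passes through 1 at the same point. The selected spiral thus respects the bound on $N$ for $\gamma<3$ and violates it for $\gamma>3$. In the latter case it can be locally stable only over a bounded range of radii.

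For targets there is an exact statement. The chiral term equals $\gamma\,\hat e_z\cdot(\nabla|\nabla\psi|^2\times\nabla\psi)$. It vanishes on axisymmetric fields, as does the azimuthal anisotropy. In a disk with $\psi=\partial_r\psi=0$ at the wall, targets therefore obey the variational SH equation. Increasing $\gamma$, one possibility raised in [6], cannot produce their time-periodic radial drift.

## IV. Conclusion

Near onset, the threshold for stable rolls in (1) is $\alpha^2=\mu[a_c(\gamma)+o(1)]$, uniformly in the rotation rate. Below it every roll is unstable. Above it some rolls are stable to all side-bands and to small localized nonlinear perturbations.

The threshold stays bounded because faster rotation selects oblique rolls of smaller amplitude, whose chiral coupling the anisotropy can cancel. The leading constant in the sufficient condition $\alpha^2\ge2\mu+\mu^2$ is optimal, since $a_c\to2$.

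The constants $\mu_0$ and $\mu_\eta$ have not been evaluated. At the value $\mu=0.2$ used in [6], our rigorous statement is (8): $\alpha^2>0.436$ stabilizes rolls at all sufficiently fast rotation rates. Stability here is local, and stable rolls may coexist with domain chaos. The cancellation also uses the $\sin2\beta$ form of the chiral coupling in (1). Whether the threshold saturates for the angular dependence given by the fluid equations remains open.
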